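\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tP}{\tilde P}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Unconditional Classification of Isolated Singularities for an Electrostatic--Elastic Membrane System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the solutions of $\Delta u=\lambda|x|^\alpha u^{-2}+P$ in the plane near an isolated zero at the origin, for all $\lambda>0$, $P\ge0$ and $\alpha>-2$, and without any a priori bound. Let $\kappa=\frac{2+\alpha}{3}$ if $P=0$, and $\kappa=\min\{\frac{2+\alpha}{3},2\}$ if $P>0$. Either $r^{-\kappa}u$ converges to a single stationary profile, or $r^{-k/2}u$ converges to $A|\cos\frac{k(\theta-\theta_0)}{2}|$ for some $A>0$ and some integer $1\le k<2\kappa$. Every singularity of the second kind is shown to occur. It follows that the integral hypothesis in the classification of Guo, Zhang and Zhou is redundant exactly when $\alpha\le-\frac12$. Their logarithmic rate of convergence is also improved to a power of $r$.
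\end{abstract}

\section{Introduction}

This paper concerns the behavior near the origin of the solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\Delta u=\dfrac{\lambda|x|^\alpha}{u^2}+P,\quad u>0&\text{in }B_R(0)\setminus\{0\}\subset\R^2,\\[2mm]
u(0)=0,
\end{array}\right.
\end{equation}
where $\lambda>0$, $P\ge0$ and $\alpha>-2$. A solution is a function $u\in C(B_R)\cap C^2(B_R\setminus\{0\})$ satisfying \eqref{eq} for some $R>0$. In the theory of MEMS devices \cite{BP,EGG}, $u$ is the gap between a membrane and a plate, $\lambda$ measures the voltage, $|x|^\alpha$ is the permittivity and $P$ is an external pressure. Thus \eqref{eq} describes a membrane which touches the plate at one point.

Let $(r,\theta)$ be polar coordinates, and set
\[
\mu=\frac{2+\alpha}{3},\qquad
\kappa=\begin{cases}\mu,&P=0,\\ \min\{\mu,2\},&P>0,\end{cases}\qquad
v(t,\theta)=r^{-\kappa}u(r,\theta),\quad t=-\ln r .
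\]
On a half-cylinder $[t_0,\infty)\times S^1$ we then have
\begin{equation}\label{v}
v_{tt}-2\kappa v_t+v_{\theta\theta}+\kappa^2v=\frac{\tl(t)}{v^2}+\tP(t),\qquad
\tl=\lambda e^{-3(\mu-\kappa)t},\quad \tP=Pe^{-(2-\kappa)t}.
\end{equation}
Denote by $\lambda_\infty$ and $P_\infty$ the limits of $\tl$ and $\tP$ as $t\to\infty$. The set $\fS$ of stationary profiles is defined as follows. If $\kappa=\mu$, that is, if $P=0$ or $\alpha\le4$, it consists of the positive solutions of
\begin{equation}\label{ode}
w''+\kappa^2w=\frac{\lambda}{w^2}+P_\infty\quad\text{on }S^1 .
\end{equation}
If $P>0$ and $\alpha>4$, it consists of all rotations of
\[
w_A=\frac P4+A\cos2\theta\quad\Big(0\le A\le\frac P4\Big)\qquad\text{and}\qquad
w_*=\frac P4(1+2\cos2\theta)\quad\Big(|\theta|\le\frac\pi3\Big),
\]
where $w_*$ is extended with period $\frac{2\pi}3$.

Guo, Zhang and Zhou \cite{GZZ} studied \eqref{eq} when $P=0$ or $\alpha<4$, in the dynamical framework of \cite{CMV}. They determined $\fS$ in this range. They also proved \cite[Theorem 1.3]{GZZ} that if
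\begin{equation}\label{Z}
\sup_{0<s\le1}\ s^{-\frac43-\beta}\int_{B_s(y)}\frac1v\le C\quad\text{for all }y\in[t^0,\infty)\times S^1
\end{equation}
holds for some $\beta\in(0,1]$ and some $t^0$, then $v$ converges in $C^2(S^1)$ to an element of $\fS$, with an error bounded by a negative power of $|\ln r|$. Q. Li and Zhang \cite{LZ1} extended this conclusion to the nonlinearity $u^{-p}$ with $P=0$, assuming that $v$ lies between two positive constants. Y. Li and Zhang \cite{LZ2,LZ3} constructed asymptotically radial solutions in all dimensions, and expanded them to arbitrary order under the assumption that $v$ tends to a constant at a power rate in $r$. For the unweighted equation, H\"older estimates and the zero sets of stationary weak solutions were studied by D\'avila, Wang and Wei \cite{DWW} and by Wang and Zhang \cite{WZ}.

The classifications in \cite{GZZ,LZ1} apply only to solutions comparable to $r^\mu$. Our first purpose is to classify all solutions of \eqref{eq}, in the whole range of the parameters.

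\begin{thm}\label{T1}
Let $\lambda>0$, $P\ge0$ and $\alpha>-2$, and let $u$ be a solution of \eqref{eq}. Then exactly one of the following holds as $r\to0^+$, with constants $C,\delta>0$ depending on $u$.
\begin{enumerate}
\item There exists $w\in\fS$ such that $r^{-\kappa}u(r,\cdot)\to w$ uniformly. If $w>0$, which is always the case when $P=0$ or $\alpha\le4$, then
\begin{equation}\label{rate}
\|r^{-\kappa}u(r,\cdot)-w\|_{C^2(S^1)}\le Cr^\delta .
\end{equation}
If $w$ is a rotation of $w_*$, the same estimate holds in $C^0(S^1)$.
\item There exist an integer $k$ with $1\le k<2\kappa$, and $A>0$, $\theta_0\in\R$, such that
\begin{equation}\label{new}
\Big\|r^{-\frac k2}u(r,\theta)-A\Big|\cos\frac{k(\theta-\theta_0)}2\Big|\Big\|_{C^0(S^1)}\le Cr^\delta .
\end{equation}
\end{enumerate}
\end{thm}

In case (2) the membrane is much higher than $r^\kappa$ in most directions, and it has $k$ narrow valleys which run into the origin. Our second purpose is to show that this does happen.

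\begin{thm}\label{T2}
Let $\lambda>0$, $P\ge0$ and $\alpha>-2$.
\begin{enumerate}
\item For every integer $1\le k<2\kappa$, every $A>0$ and every $\theta_0$, problem \eqref{eq} has a solution in some disc which satisfies \eqref{new}.
\item Every $w\in\fS$ which is positive, or is a rotation of $w_*$, is the limit of $r^{-\kappa}u$ for a solution in some disc.
\end{enumerate}
\end{thm}

Together, the two theorems settle the role of hypothesis \eqref{Z}.

\begin{cor}\label{C}
Suppose that $P=0$ or $\alpha<4$. A solution of \eqref{eq} satisfies \eqref{Z} if and only if $\liminf_{r\to0}r^{-\mu}\max_{|x|=r}u<\infty$. Moreover:
\begin{enumerate}
\item If $\alpha\le-\frac12$, every solution satisfies \eqref{Z}, and $u=(\lambda/\mu^2)^{1/3}r^\mu\big(1+O(r^\delta)\big)$.
\item If $\alpha>-\frac12$, there are solutions for which \eqref{Z} fails and $r^{-\mu}u$ is unbounded near $0$.
\end{enumerate}
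\end{cor}

Indeed, case (1) of Theorem \ref{T1} gives \eqref{Z} with $\beta=\frac23$, while \eqref{Z} excludes case (2) by the result of \cite{GZZ} quoted above. An admissible $k$ exists exactly when $\alpha>-\frac12$. For $\alpha\le-\frac12$, the set $\fS$ contains only the constant, by \cite[Theorem 1.2]{GZZ}.

We add three remarks. First, Theorem \ref{T2} applies to the standard equation $\Delta u=u^{-2}$, for which it gives an isolated zero with $u\sim r^{1/2}|\cos\frac\theta2|$. Such a solution lacks the $C^{2/3}$ regularity which limits of positive solutions have by \cite{DWW}. Second, for \eqref{eq} the power rate assumed in \cite{LZ3} now follows from mere convergence. Third, one profile is understood less completely than the others. If $P>0$, $\alpha>4$ and $w$ is a rotation of $w_{P/4}=\frac P2\cos^2\theta$, we prove convergence without a rate, and we do not decide whether this profile is attained.

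The proof of Theorem \ref{T1} is based on the Hopf differential of $u$. It gives compactness with no lower bound on $u$, it excludes logarithmic corrections when $2\kappa$ is an integer, and it prevents the profile from rotating. Several ingredients have known antecedents. The blow-up limits in Section 2 are the stationary solutions of $u\Delta u=0$ which appear in \cite{DWW}, and we study them by Almgren's frequency and a three-circle argument as in \cite{S}. A Hopf differential is used for gradient estimates in a free boundary problem in \cite{DYZ}. The principle that integrable Jacobi fields lead to power rates is due to Allard and Almgren \cite{AA}, and the role of the sign of the reduced energy in the degenerate case was identified by Adams and Simon \cite{AS}. The proof of Theorem \ref{T2} is a gluing along rays. As for concentration on curves \cite{MM,PKW}, we use approximations of high order, and the linearized operator has a rapidly oscillating mode. Here this mode causes no resonance, because no condition is imposed on $\partial B_R$.

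Section 2 contains the local estimates. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4. The linear estimate needed for the gluing is established in Appendix A.

\section{Local Estimates and Blow-up Limits}

From now on $\Delta=\partial_t^2+\partial_\theta^2$, and we write
\[
D=\partial_t+i\partial_\theta,\quad \bar D=\partial_t-i\partial_\theta,\quad
\hat f_j(t)=\int_{S^1}fe^{-ij\theta}d\theta,\quad Q_\tau=(\tau,\tau+1)\times S^1 .
\]
The equation $\bar DF=0$ means that $F$ is holomorphic in $z=e^{-t+i\theta}$. For $\gamma\notin\Z$, the Fourier transform shows that $D$ and $\bar D$ are isomorphisms from $e^{-\gamma t}H^{s+1}(\R\times S^1)$ onto $e^{-\gamma t}H^{s}(\R\times S^1)$. In particular, on a bounded cylinder there is a bounded linear map $\mathcal T:H^{-1}\to L^2$ such that
\begin{equation}\label{CR}
F-\mathcal T(\bar DF)\ \text{ is holomorphic whenever }\bar DF\in H^{-1}.
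\end{equation}

Let $\eps>0$ and $q\ge0$, and let $U>0$ solve
\begin{equation}\label{U}
\Delta U=\eps e^{-3\mu t}U^{-2}+qe^{-2t}.
\end{equation}
Define
\[
\Phi=(DU)^2,\qquad G=\eps e^{-3\mu t}U^{-1},\qquad K=qe^{-2t}U,\qquad \Psi=\Phi+2G-2K .
\]
Since $\bar D\Phi=2DU\,\Delta U$ and $|\Phi|=|\nabla U|^2$, we have
\begin{equation}\label{hopf}
\bar D\Phi=2D(K-G)+4K-6\mu G,\qquad \Delta U^2=2|\Phi|+2G+2K .
\end{equation}
In Fourier coefficients, the first identity reads
\begin{equation}\label{mode}
\big(e^{jt}\hat\Psi_j\big)'=e^{jt}\big[(4j-6\mu)\hat G_j-4(j-1)\hat K_j\big],\qquad j\in\Z .
\end{equation}

\begin{lem}\label{comp}
Let $I$ be an open interval, and let $U_n>0$ solve \eqref{U} with bounded parameters $\eps_n,q_n$ on cylinders exhausting $I\times S^1$. Suppose that $U_n$ is bounded in $L^2_{loc}$. Then on each compact subset
\[
\|U_n\|_{W^{1,4}}+\|\Delta U_n\|_{L^1}\le C,\qquad \|G_n\|_{L^2}\le C\eps_n^{1/2},
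\]
and a subsequence converges locally uniformly and in $H^1_{loc}$.
\end{lem}

\begin{proof}
The $U_n$ are positive and subharmonic, hence locally bounded. Testing $\Delta U_n\ge0$ and $\Delta U_n^2\ge2|\Phi_n|$ with a cutoff bounds $\Delta U_n$ and $\Phi_n$ in $L^1_{loc}$. The estimate of $G_n$ follows from $G_n^2\le\eps_ne^{-3\mu t}\Delta U_n$. By \eqref{hopf}, $\bar D\Phi_n$ is therefore bounded in $H^{-1}_{loc}$, and \eqref{CR} shows that $\Phi_n$ is bounded in $L^2_{loc}$. Thus $U_n$ is bounded in $W^{1,4}_{loc}\subset C^{1/2}_{loc}$, and a subsequence converges locally uniformly. For a cutoff $\chi\ge0$, integration by parts gives $\int\chi|\nabla(U_n-U_m)|^2\le C\sup_{\operatorname{supp}\chi}|U_n-U_m|$, which proves the convergence in $H^1_{loc}$.
\end{proof}

\begin{lem}\label{lim}
In Lemma \ref{comp}, suppose that $\sup I=\infty$, $\eps_n,q_n\to0$ and $U_n\to U_\infty\not\equiv0$, and that $H_\infty(t)=\int_{S^1}U_\infty^2d\theta$ is nonincreasing. Then $H_\infty>0$ and $\ln H_\infty$ is convex. If $\ln H_\infty+2\rho t$ is constant on an interval, then $k=2\rho$ is a nonnegative integer, and on that interval
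\[
U_\infty=Ae^{-kt/2}\Big|\cos\frac{k(\theta-\theta_0)}2\Big|\quad\text{for some }A>0,\ \theta_0\in\R .
\]
\end{lem}

\begin{proof}
We drop the subscript $\infty$. By \eqref{hopf}, $\Phi=(DU)^2$ is holomorphic and $H''=2\int|\Phi|d\theta$. Since $H$ is convex and nonincreasing, $H''$ is integrable at $+\infty$. The constant $\hat\Phi_0$ therefore vanishes, so that $\int U_t^2d\theta=\int U_\theta^2d\theta$ and $H''=4\int U_t^2d\theta$. Where $H>0$ this gives
\[
(\ln H)''=\frac4H\int_{S^1}\Big(U_t-\frac{H'}{2H}U\Big)^2d\theta\ge0 .
\]
A convex function cannot tend to $-\infty$ at a finite point, so $H>0$ on $I$.

If $\ln H+2\rho t$ is constant, then $\rho\ge0$ and $U=e^{-\rho t}w(\theta)$. As $\Phi$ is holomorphic, $(\rho w-iw')^2=ce^{2i\rho\theta}$ for a constant $c$. If $\rho=0$, then $c=0$ and $w$ is constant. If $\rho>0$, then $c\ne0$, so $2\rho\in\Z$ and $2\rho^2w^2=|c|+\re(ce^{2i\rho\theta})$.
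\end{proof}

Now let $u$ solve \eqref{eq}. The function $U=e^{-\kappa t}v=u(e^{-t},\theta)$ solves \eqref{U} with $(\eps,q)=(\lambda,P)$. Put
\[
H(t)=\int_{S^1}U^2d\theta,\qquad a(t)=e^{\kappa t}H(t)^{1/2}=\|v(t,\cdot)\|_{L^2(S^1)} .
\]
We have $H''\ge2\int|\Phi|d\theta$ and $H\to0$. Hence $H$ decreases and $\Phi$ is integrable. By \eqref{mode}, $\im\hat\Phi_0=2\int U_tU_\theta\,d\theta$ is constant, so it is zero. In terms of $v$,
\begin{equation}\label{ang}
\int_{S^1}v_tv_\theta\,d\theta=0\quad\text{for all }t\ge t_0 .
\end{equation}
We shall use the rescalings $U^{\tau,b}(t,\theta)=b^{-1}e^{\kappa\tau}U(\tau+t,\theta)$. They solve \eqref{U} with
\begin{equation}\label{scale}
\eps=\tl(\tau)b^{-3}\le Cb^{-3},\qquad q=\tP(\tau)b^{-1}\le Cb^{-1},
\end{equation}
and $\|U^{\tau,b}(t,\cdot)\|_{L^2(S^1)}=e^{-\kappa t}a(\tau+t)/b$.

\section{Classification of Singularities}

This section proves Theorem \ref{T1}. Its two cases are clearly exclusive. We show in Subsection 3.1 that case (2) holds if $a$ is unbounded, and in Subsections 3.2 and 3.3 that case (1) holds if $a$ is bounded.

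\subsection{Unbounded orbits}

Define the discrete frequency
\[
N(\tau)=\frac12\ln\frac{H(\tau)}{H(\tau+1)}\ge0,\qquad\text{so that}\quad a(\tau+1)=e^{\kappa-N(\tau)}a(\tau).
\]

\begin{lem}\label{three}
Let $\rho>0$ and $2\rho\notin\Z$. There exists $M_\rho$ such that $a(\tau+1)\ge M_\rho$ and $N(\tau)\le\rho$ imply $N(\tau+1)\le\rho$.
\end{lem}

\begin{proof}
Otherwise there are $\tau_n$ with $b_n=a(\tau_n+1)\to\infty$ and $N(\tau_n)\le\rho<N(\tau_n+1)$. Since $H$ decreases, Lemmas \ref{comp} and \ref{lim} apply to a subsequence of $U^{\tau_n,b_n}$ on $(0,\infty)\times S^1$, and $H_\infty(1)=e^{-2\kappa}$. The convex function $F=\ln H_\infty+2\rho t$ satisfies $F(0^+)\le F(1)$ and $F(2)\le F(1)$. It is thus constant on $(0,2)$, which forces $2\rho\in\Z$.
\end{proof}

The next lemma shows that an unbounded orbit grows exponentially. The delicate case is $2\kappa\in\Z$.

\begin{lem}\label{grow}
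If $a$ is unbounded, there exist $\rho<\kappa$ and $\tau$ such that $N(\tau+j)\le\rho$ for all integers $j\ge0$.
\end{lem}

\begin{proof}
It suffices to find $\rho\in(0,\kappa)$ with $2\rho\notin\Z$, and points $s_n$ with $a(s_n)\to\infty$ and $N(s_n)\le\rho$. For large $n$, Lemma \ref{three} can then be iterated from $s_n$, because $a$ increases at each step.

Let $k=2\kappa$. Set $B(\tau)=\int_\tau^{\tau+1}e^{kt}\hat\Psi_k\,dt$ if $k\in\Z$, and $B=0$ otherwise. Put $b=\max\{a,\kappa^{-1}|B|^{1/2}\}$, and choose $\tau_n\to\infty$ with
\[
b_n:=b(\tau_n)=\max_{[t_0,\tau_n]}b\to\infty .
\]
The functions $U_n=U^{\tau_n,b_n}$ satisfy $\int U_n^2d\theta\le\max\{1,e^{-2\kappa t}\}$. Along a subsequence they converge to some $U_\infty$ on $\R\times S^1$, and $\Psi_n\to\Phi_\infty$ in $L^1_{loc}$. Hence $B(\tau_n)/b_n^2$ tends to the corresponding integral $B_\infty$ of $\Phi_\infty$, and
\[
\max\{H_\infty(0),\kappa^{-2}|B_\infty|\}=1 .
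\]
In particular $U_\infty\not\equiv0$. The function $\ln H_\infty+2\kappa t$ is convex and bounded above for $t\le0$, so it is nondecreasing. If it is not constant, then $\frac12\ln\frac{H_\infty(s)}{H_\infty(s+1)}<\kappa$ for some $s$, and we may take $s_n=\tau_n+s$.

Suppose that it is constant. Then $k\in\Z$ and, after a rotation, $U_\infty=Ae^{-\kappa t}|\cos\kappa\theta|$. We find $H_\infty(0)=\pi A^2$ and $B_\infty=2\pi\kappa^2A^2$. Therefore $b_n=\kappa^{-1}|B(\tau_n)|^{1/2}$ for large $n$, and $|B|$ attains its maximum over $[t_0,\tau_n]$ at $\tau_n$. This yields
\begin{equation}\label{rec}
\re\big(\overline{B(\tau_n)}B'(\tau_n)\big)\ge0,\qquad B(\tau_n)/b_n^2\to\kappa^2 .
\end{equation}
On the other hand, \eqref{mode} gives
\[
\frac{B'(\tau_n)}{b_n^2}=\int_{Q_0}e^{kt-ik\theta}\big[(4k-6\mu)G_n-4(k-1)K_n\big].
\]
Since $\int_{S^1}|\cos\kappa\theta|e^{-ik\theta}d\theta=\frac43$, we have $\int_{Q_0}e^{kt-ik\theta}K_n=cq_n(1+o(1))$ with $c>0$. Let $\gamma_n=\int_{Q_0}e^{kt}G_n$. Fatou's lemma gives $\gamma_n/\eps_n\to\infty$. Moreover, $G_n/\eps_n$ stays bounded outside any neighborhood of the lines $\cos\kappa\theta=0$, and $e^{-ik\theta}=-1$ on these lines. Thus $\int_{Q_0}e^{kt-ik\theta}G_n=-\gamma_n(1+o(1))$.

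If $\kappa=\mu$, then $4k-6\mu=k$, and
\[
B'(\tau_n)/b_n^2=-\big(k\gamma_n+4(k-1)cq_n\big)(1+o(1)).
\]
If $\kappa=2<\mu$, then $q_n=P/b_n$ and $\gamma_n\le C\eps_n^{1/2}=o(q_n)$, so $B'(\tau_n)/b_n^2=-12cq_n(1+o(1))$. Both formulas contradict \eqref{rec}.
\end{proof}

\begin{prop}\label{unb}
If $a$ is unbounded, then case (2) of Theorem \ref{T1} holds.
\end{prop}

\begin{proof}
\textbf{Step 1:} We determine the order of vanishing. By Lemma \ref{grow}, $a(\tau+j)$ grows exponentially. Lemma \ref{three}, applied to every $\rho>\liminf_j N(\tau+j)$ with $2\rho\notin\Z$, shows that $N(\tau+j)$ converges to some $\frac k2\in[0,\kappa)$. Let $U_j=U^{\tau+j,a(\tau+j)}$. For any subsequential limit $U_\infty$, the convex function $\ln H_\infty+kt$ vanishes on $\Z$, hence everywhere. So $k$ is an integer, $U_\infty$ has the form given in Lemma \ref{lim}, and
\begin{equation}\label{order}
H(t)=e^{-kt+o(t)} .
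\end{equation}
If $k=0$, then $U_j\to(2\pi)^{-1/2}$ locally uniformly, so $U\ge e^{-o(t)}$. Equation \eqref{U} then shows that $\hat U_0''$ decays exponentially. Since $\hat U_0\to0$, the function $\hat U_0$ also decays exponentially, a contradiction. Hence $k\ge1$.

\textbf{Step 2:} We prove \eqref{new}. The parameters \eqref{scale} of $U_j$ are exponentially small. Scaling back the estimates of Lemma \ref{comp}, we obtain for some $\eta\in(0,1)$
\[
\|U^2\|_{L^\infty(Q_t)}+\|\Phi\|_{L^2(Q_t)}\le e^{-kt+o(t)},\qquad G,K\in e^{-(k+\eta)t}L^2 .
\]
We invert $\bar D$ in \eqref{hopf} with the weight $\gamma=k+\eta$. It follows that $\Phi$ differs by an element of $e^{-(k+\eta)t}L^2$ from a holomorphic function, which is $O(|z|^{k-1/2})$. Hence $\Phi-cz^k\in e^{-(k+\eta)t}L^2$ for a constant $c$, and consequently $\Delta U^2-2|c|e^{-kt}\in e^{-(k+\eta)t}L^2$. Inverting $\Delta=D\bar D$ in the same way, and using $H^2\subset L^\infty$, we find a constant $c'$ with
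\[
e^{kt}U^2=2|c|k^{-2}+\re(c'e^{ik\theta})+O(e^{-\eta t}).
\]
Thus $e^{kt/2}U=w(\theta)+O(e^{-\eta t/2})$ for some $w\ge0$, and $w\not\equiv0$ by \eqref{order}. Then $e^{-kt/2}w$ is a positive multiple of the limit $U_\infty$ of Step 1, which gives \eqref{new}.
\end{proof}

\subsection{Limit sets of bounded orbits}

For the rest of this section we assume that $a$ is bounded. Write $h=\tl/v$ and $M=\tl/v^2$, and fix $\beta>0$ with $|\tl-\lambda_\infty|^{1/2}+|\tP-P_\infty|\le Ce^{-\beta t}$. Lemma \ref{comp} applies to $U^{\tau,1}$ and gives
\begin{equation}\label{bd}
\|v\|_{W^{1,4}(Q_\tau)}+\|M\|_{L^1(Q_\tau)}\le C,\qquad \|h\|_{L^2(Q_\tau)}\le C\tl(\tau)^{1/2}.
\end{equation}
The energy
\[
\EE(t)=\int_{S^1}\Big(\frac12v_\theta^2-\frac12v_t^2-\frac{\kappa^2}2v^2-\frac{\tl}v+\tP v\Big)d\theta
\]
is bounded in $L^1(\tau,\tau+1)$, uniformly in $\tau$, and $\EE'=\int_{S^1}(-2\kappa v_t^2-\tl'/v+\tP'v)\,d\theta$. By \eqref{bd}, $\EE$ therefore has a finite limit, and
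\begin{equation}\label{en}
\EE(t)-\EE(\infty)=2\kappa\int_t^\infty\!\!\int_{S^1}v_t^2+O(e^{-\beta t}).
\end{equation}

Let $\omega(v)$ be the set of limit points of $v(t,\cdot)$ in $C^0(S^1)$ as $t\to\infty$. By \eqref{bd} it is a nonempty continuum. If $v(\tau_n,\cdot)\to w$, then Lemma \ref{comp} and $v_t\in L^2$ show that $v(\tau_n+\cdot,\cdot)\to w$ locally uniformly and in $H^1_{loc}$. The convergence is smooth where $w>0$.

When $\kappa=2<\mu$, we need the Hopf identity in terms of $v$. Put $X=v_\theta^2-v_t^2+4v^2-2Pv$ and $Y=2v_tv_\theta$. Multiplying \eqref{v} by $2v_\theta$ and by $2v_t$, we get
\begin{equation}\label{XY}
\begin{aligned}
X_\theta+Y_t&=4Y-2h_\theta,\\
Y_\theta-X_t&=8v_t^2+4(P-4v)v_t-2h_t-6(\mu-2)h .
\end{aligned}
\end{equation}

\begin{lem}\label{omega}
We have $\omega(v)\subset\fS$.
\end{lem}

\begin{proof}
Any $w\in\omega(v)$ satisfies $w''+\kappa^2w\ge P_\infty$ in distributions, so it is Lipschitz. If $\kappa=\mu$, then \eqref{bd} and Fatou's lemma give $w^{-2}\in L^1$. Hence $w>0$, and $w$ solves \eqref{ode}.

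Let $\kappa=2<\mu$. The differential inequality shows that $\{w>0\}$ is dense. By \eqref{XY}, $w'^2+4w^2-2Pw$ equals a constant $E$ almost everywhere. On each component of $\{w>0\}$ we have $w''+4w=P$, so there $w$ is a rotation of $\frac P4+A\cos2\theta$, where $A\ge0$ and $4A^2=E+\frac{P^2}4$. In particular, $A$ is the same on all components. If $A<\frac P4$, then $w$ is a rotation of $w_A$. Otherwise all components have the same length $l\in(\frac\pi2,\pi]$, given by $\cos l=-\frac P{4A}$. Density forces $l=\pi$ or $l=\frac{2\pi}3$, which gives $w_{P/4}$ or $w_*$.
\end{proof}

\begin{lem}\label{nondeg}
Let $\kappa=\mu$. The unique constant $m\in\fS$ is isolated in $\fS$. If $w\in\fS$ is not constant, the kernel of $\partial_\theta^2+\kappa^2+2\lambda w^{-3}$ on $S^1$ is $\R w'$.
\end{lem}

\begin{proof}
Consider a positive solution on $\R$ of the equation in \eqref{ode}, with extreme values $c(1\pm s)$, $0<s<1$. Its first integral factors as
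\[
ww'^2=\kappa^2\big(c^2s^2-(w-c)^2\big)(w+cb),\qquad b=2-\frac{2P_\infty}{\kappa^2c},\qquad c^2(\kappa^2c-P_\infty)(1-s^2)=\lambda .
\]
Thus $c$ and $b$ are smooth, positive and nondecreasing functions of $s$. The substitution $w=c(1+s\cos\varphi)$ gives the half-period
\[
L(s)=\frac1\kappa\int_0^\pi\sqrt{\frac{1+s\cos\varphi}{1+s\cos\varphi+b}}\,d\varphi .
\]
The function $\sqrt{x/(x+b)}$ is strictly concave in $x>0$ and decreasing in $b$, so $L'(s)<0$. In particular $\pi/L(s)\notin\Z$ for small $s>0$, and $m$ is isolated. Let $w(\theta;s)$ be the solution with a minimum at $\theta=0$. Differentiating $w(\theta+2L(s);s)=w(\theta;s)$, we see that $\partial_sw$ changes by $-2L'w'$ over each period. So the linearized equation has an unbounded solution, and its periodic solutions are the multiples of $w'$.
\end{proof}

We say that a sequence $d_j$ \emph{decays exponentially} if $d_j=O(e^{-\eta j})$ for some $\eta>0$.

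\begin{lem}\label{pick}
If a bounded sequence $d_j\ge0$ does not decay exponentially, there exist $j_n\to\infty$ such that, for large $n$,
\[
d_{j_n}\ge e^{-j_n/n}\qquad\text{and}\qquad d_j\le e^{|j-j_n|/n}d_{j_n}\quad\text{for all }j .
\]
\end{lem}

\begin{proof}
Choose $i_n\ge n^2$ with $d_{i_n}\ge e^{-i_n/(4n)}$, and let $j_n$ maximize $d_je^{-|j-i_n|/n}$. The second inequality follows from the triangle inequality. Also $C\ge d_{j_n}\ge e^{(|j_n-i_n|-i_n/4)/n}$. Hence $j_n\ge i_n/2$ for large $n$, and the first inequality follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By Proposition \ref{unb}, it remains to prove case (1) when $a$ is bounded. It is enough to obtain the rate in $L^2(S^1)$. Indeed, $v$ is bounded in $C^{1/2}$, and in $C^3$ when its limit is positive, so interpolation gives the stated norms. In particular, it is enough to show that $\|v_t\|_{L^2(Q_j)}$ decays exponentially.

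We use the following observation repeatedly. If $\mathcal A$ is a self-adjoint operator in $\theta$ with discrete spectrum, then
\begin{equation}\label{liou}
\xi_{tt}-2\kappa\xi_t=\mathcal A\xi\ \ (t\in\R),\quad \sup_j\|\xi\|_{L^2(Q_j)}<\infty
\quad\Longrightarrow\quad \xi=\xi(\theta)\in\ker\mathcal A .
\end{equation}
This follows by expansion in eigenfunctions, since for real $\Lambda$ the only possible root of $x^2-2\kappa x=\Lambda$ on the imaginary axis is $x=0$.

When $\kappa=\mu$, put $\nu=\lambda/m^3$; by \eqref{ode}, $\nu\le\kappa^2$. Since $\omega(v)$ is connected, Lemma \ref{omega} leaves the four cases below. Whenever Lemma \ref{pick} is used, we write $d=d_{j_n}$, a subscript $n$ denotes translation in $t$ by $j_n$, and we pass to subsequences freely. Note that $e^{-\gamma j_n}=o(d^4)$ for every $\gamma>0$.

\medskip
\textbf{Case 1:} $\kappa=\mu$, and either $\omega(v)\ne\{m\}$ or $\sqrt{\kappa^2+2\nu}\notin\Z$.
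By Lemma \ref{nondeg} and connectedness, the operator $\mathcal A=-\partial_\theta^2-\kappa^2-2\lambda w^{-3}$ has kernel $\R w'$ for every $w\in\omega(v)$. Suppose that $d_j=\|v_t\|_{L^2(Q_j)}$ does not decay exponentially, and apply Lemma \ref{pick}. Then $v_n\to w\in\omega(v)$. Differentiating \eqref{v} in $t$ and using elliptic estimates, we see that $\partial_tv_n/d$ converges locally uniformly to a function $\xi$ as in \eqref{liou}, with $\|\xi\|_{L^2(Q_0)}=1$. Hence $\xi\in\R w'$. But \eqref{ang} gives $\int\xi w'\,d\theta=0$, so $\xi=0$, a contradiction.

\medskip
\textbf{Case 2:} $\kappa=\mu$, $\omega(v)=\{m\}$, and $\kappa^2+2\nu=k^2$ for an integer $k\ge1$.
Write $v=m(1+\phi)$, so that
\[
\mathcal L\phi:=\phi_{tt}-2\kappa\phi_t+\phi_{\theta\theta}+k^2\phi=3\nu\phi^2+O(|\phi|^3+e^{-\beta t}).
\]
Suppose that $d_j=\sup_{Q_j}|\phi|$ does not decay exponentially. By Lemma \ref{pick} and \eqref{liou}, after a rotation, $\phi_n/d\to\cos k\theta$ locally uniformly.

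Split $\phi=\phi^0+\phi^1$, where $\phi^0$ consists of the Fourier modes $\pm k$. On the other modes $l$, the characteristic roots $\kappa\pm\sqrt{\kappa^2+l^2-k^2}$ of $\mathcal L$ stay away from the imaginary axis. The inverse of $\mathcal L$ on these modes thus has an exponentially decaying kernel. Applying it to $\phi^1$, cut off near $t_0$, we obtain for some $\gamma\in(0,\beta)$
\[
\|\phi^1\|_{H^2(Q_i)}\le C\sum_{j\ge t_0}e^{-\gamma|i-j|}(d_j^2+e^{-\beta j})\le Cd^2e^{2|i-j_n|/n}+Ce^{-\gamma i}.
\]
So $\phi^1_n/d^2$ converges in $H^1_{loc}$ to the unique bounded solution of $\mathcal L\psi=3\nu\cos^2k\theta$ without modes $\pm k$, namely
\[
\psi=\frac{\nu}{2k^2}(3-\cos2k\theta).
\]
Dropping the term $-\frac12v_t^2$ and expanding the energy, we have
\[
\EE(t)-\EE(\infty)\le m^2\int_{S^1}\Big(\frac12\phi_\theta^2-\frac{k^2}2\phi^2+\nu\phi^3-\nu\phi^4+C|\phi|^5\Big)d\theta+Ce^{-\beta t}.
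\]
The quadratic part does not involve $\phi^0$, and $\int(\phi^0)^3d\theta=0$. Therefore
\begin{align*}
\limsup_{n\to\infty}\frac1{m^2d^4}\int_{j_n}^{j_n+1}\big(\EE-\EE(\infty)\big)dt
&\le\int_{S^1}\Big(\frac12\psi'^2-\frac{k^2}2\psi^2+3\nu\psi\cos^2k\theta-\nu\cos^4k\theta\Big)d\theta\\
&=\frac{3\pi\nu}{8k^2}(5\nu-2k^2).
\end{align*}
This is negative because $k^2\ge3\nu$, whereas the left side is nonnegative by \eqref{en}. Hence $d_j$ decays exponentially.

\medskip
\textbf{Case 3:} $\kappa=2<\mu$, and $\omega(v)$ consists of rotations of $w_*$.
Suppose that $d_j=\|v_t\|_{L^2(Q_j)}$ does not decay exponentially, and apply Lemma \ref{pick}. Then $v_n$ tends to a rotation $w$ of $w_*$, with zeros $\theta_1,\theta_2,\theta_3$ and first integral $E=\frac34P^2$. Also $\xi_n=\partial_tv_n/d\rightharpoonup\xi$ in $L^2_{loc}$, with $\|\xi\|_{L^2(Q_j)}\le1$ for all $j$. Off the lines $\theta=\theta_i$ the convergence is locally uniform, and $\xi_{tt}-4\xi_t+\xi_{\theta\theta}+4\xi=0$ there.

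We first show that $\xi\ne0$. By \eqref{bd}, $h_n/d\to0$ in $L^2_{loc}$, while $Y_n/d$ and $(\partial_tv_n)^2/d$ are bounded in $L^{4/3}_{loc}$, which embeds compactly in $H^{-1}_{loc}$. Thus \eqref{XY} shows that $\bar D(X_n-iY_n)/d$ is precompact in $H^{-1}_{loc}$. Apply \eqref{CR} on $(-1,2)\times S^1$. The resulting holomorphic functions have imaginary parts bounded in $L^1$, so they are locally bounded up to real constants. Hence there are $c_n\in\R$ such that $(X_n-c_n)/d$ and $Y_n/d$ are precompact in $L^2(Q_0)$. Since $X_n\to E$ in $L^1$ and $d\to0$, we have $c_n\to E$.

For large $n$ we have $c_n\ge\frac34E$, and $|4v_n^2-2Pv_n|\le\frac E4$ in a fixed neighborhood of the three lines. At points of this neighborhood where $|X_n-c_n|\le\frac E4$, we get $(\partial_\theta v_n)^2\ge\frac E4$, and so $(\partial_tv_n)^2\le Y_n^2/E$. At its other points,
\[
(\partial_tv_n)^2\le|X_n-c_n|+|Y_n|+C\le C\big(|X_n-c_n|^2+Y_n^2\big).
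\]
Therefore $\xi_n^2$ is equi-integrable on $Q_0$, and $\|\xi\|_{L^2(Q_0)}=1$.

Next we find the equation across the lines. We have $Y_n/d\rightharpoonup2\xi w'$ and $(\partial_tv_n)^2/d\to0$ in $L^1_{loc}$. Eliminating $X$ from \eqref{XY} and passing to the limit gives
\[
\Delta(\xi w')=4(\xi w')_t+2\big((P-4w)\xi\big)_\theta ,
\]
and in particular $\xi w'\in H^1_{loc}$. Let $s(\theta)=\pm1$ change sign at each zero of $w$, so that $s(\theta+2\pi)=-s(\theta)$. Put $p=sw'$ and $\zeta=s\xi$. Then $p$ is Lipschitz, $|p(\theta_i)|=\sqrt E$, $p'=s(P-4w)$, and
\[
\mathcal Ap=0,\qquad\text{where}\quad \mathcal A=-\partial_\theta^2-4+\frac4{\sqrt3}\sum_i\delta_{\theta_i}
\]
is defined by its quadratic form on antiperiodic functions. It follows that $\zeta\in H^1_{loc}$ and
\[
p(\zeta_{tt}-4\zeta_t)+(p\zeta_\theta-p'\zeta)_\theta=0 .
\]
Near the lines we may divide test functions by $p$, and we obtain $\zeta_{tt}-4\zeta_t=\mathcal A\zeta$. This equation is already known off the lines. By \eqref{liou}, $\zeta\in\ker\mathcal A$.

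The Wronskian $c=p\zeta'-p'\zeta$ is then constant. On each of the three arcs, with $\theta$ measured from its midpoint, $\zeta/p=\text{const}-\frac c{2P^2}\cot2\theta$. The values of $\zeta/p$ at the two ends of each arc thus differ by $c/(\sqrt3P^2)$. As $\zeta/p$ is periodic and continuous at each $\theta_i$, we get $c=0$ and $\zeta\in\R p$. Finally, \eqref{ang} gives $\int\zeta p\,d\theta=0$. Hence $\xi=0$, a contradiction.

\medskip
\textbf{Case 4:} $\kappa=2<\mu$, and $\omega(v)$ consists of rotations of the functions $w_A$.
Let $y=\hat v_2$. Then $y$ is bounded, $y'\in L^2$, $y''-4y'=\hat M_2$, and
\[
v=\frac P4+\frac1\pi\re(ye^{2i\theta})+o(1)\quad\text{uniformly as }t\to\infty .
\]
For large $t$ we therefore have $\re(ye^{2i\theta})\le-c<0$ where $v<\frac P8$, while $M\le C\tl$ elsewhere. Hence
\[
\big(\re(\bar yy')-2|y|^2\big)'-|y'|^2=\int_{S^1}M\re(ye^{2i\theta})\,d\theta\le-c\hat M_0+C\tl .
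\]
Integrating up to a sequence of times at which $y'\to0$, we find $\hat M_0\in L^1$. Since $|\hat M_2|\le\hat M_0$, the function $y'-4y$ has a limit. So does $y(t)=-\int_t^\infty e^{4(t-s)}(y'-4y)(s)\,ds$, and thus $v$ converges to a single $w$. If $w>0$, then $\Delta(U-\frac P4e^{-2t})=O(e^{-(2+2\beta)t})$. Inverting $\Delta$ as in Step 2 of Proposition \ref{unb} gives the exponential rate. Theorem \ref{T1} is proved. \qed

\section{Existence of Singular Solutions}

In this section we prove Theorem \ref{T2}. The main work concerns the profiles with zeros, which we treat together. For part (1), let
\[
\gamma=\frac k2,\qquad L=\frac\pi k,\qquad w=A\sin\gamma\theta .
\]
For the profile $w_*$, let $\gamma=2$, $L=\frac\pi3$ and $w=w_*(\cdot-\frac\pi3)$. We seek $u=w'(0)r^\gamma W(t,\theta)$, where $W>0$ solves, for large $t$ and $0\le\theta\le L$,
\begin{equation}\label{W}
\FF(W):=(\partial_t-\gamma)^2W+W_{\theta\theta}-\frac{\ell}{W^2}-q=0,\qquad W_\theta|_{\theta=0,L}=0 .
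\end{equation}
Here
\[
\ell(t)=\lambda w'(0)^{-3}e^{-\sigma t},\qquad\sigma=3(\mu-\gamma)>0,\qquad q(t)=Pw'(0)^{-1}e^{-(2-\gamma)t}.
\]
The function $q$ is either constant or exponentially decaying; let $q_\infty$ be its limit. The normalized profile $\bar w=w/w'(0)$ satisfies
\[
\bar w''+\gamma^2\bar w=q_\infty,\qquad \bar w(0)=0,\quad \bar w'(0)=1,\quad \bar w'(L)=0,\qquad \bar w\asymp\theta\ \text{ on }[0,L].
\]
Since $\pi/L\in\Z$, even reflection turns a solution of \eqref{W} with $W\to\bar w$ into a solution of \eqref{eq}.

\subsection{Approximate solutions}

The cross-section of a valley is the solution of
\[
g''=g^{-2},\qquad g(0)=2,\quad g'(0)=0 .
\]
We have $g'^2=1-2/g$. Hence, for $y\ge0$,
\begin{equation}\label{g}
g\asymp1+y,\quad |g-y|\le C\ln(2+y),\quad 0<1-g'\le\frac C{1+y},\quad |g^{(j)}|\le\frac{C_j}{(1+y)^{j}}\ \ (j\ge2).
\end{equation}
We write $f=\OO(F)$ if $|\partial_t^jf|\le C_jF$ for all $j\ge0$ and all large $t$. Set
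\[
\varrho=\ell+\theta,\qquad\Omega=1+\ell\varrho^{-2},\qquad\Sigma=\big\{(j-\tfrac12)\pi/L:\ j=1,2,\dots\big\}.
\]
Note that $\int_0^L\Omega\,d\theta\le C$ and $\ell/\varrho\le\ell^{1/2}\Omega$. On functions of $y=\theta/\ell$ or $y=\bar w/\ell$, the derivative $\partial_t$ acts as $\sigma y\partial_y$. So the upper bounds in \eqref{g} give bounds in the sense of $\OO$.

Let $V_*=2\ell^{-2}g(\theta/\ell)^{-3}=\OO(\ell\varrho^{-3})$. The equation $z''+V_*z=0$ in $\theta$ has the solutions
\[
z_1=g'(\theta/\ell)=\OO(1),\qquad z_2=2\ell g(\theta/\ell)-3\theta g'(\theta/\ell)=\OO(\varrho),
\]
which satisfy
\[
z_1'z_2-z_1z_2'=1,\quad z_1'(0)=\frac1{4\ell},\quad z_2'(0)=0,\quad z_1'(L)=\OO(\ell),\quad z_2'(L)=-1+\OO(\ell).
\]

\begin{lem}\label{step}
Let $b>0$, $b+\gamma\notin\Sigma$ and $f=\OO(e^{-bt}\Omega)$. There exists $\phi=\OO(e^{-bt}\varrho)$ with $\phi_\theta|_{\theta=0,L}=0$ and
\[
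(\partial_t-\gamma)^2\phi+\phi_{\theta\theta}+V_*\phi=f+\OO(e^{-bt}\ell^{1/2}).
\]
\end{lem}

\begin{proof}
After a cutoff we may assume that $f$ is defined for all $t\in\R$ and vanishes for small $t$. First solve
\[
(\partial_t-\gamma)^2\psi+\psi_{\theta\theta}=f,\qquad\psi(t,0)=\psi_\theta(t,L)=0,
\]
by expansion in $\sin s\theta$, $s\in\Sigma$. The coefficients of $f$ are $\OO(e^{-bt})$ uniformly in $s$. Those of $\psi$ can thus be taken to be $\OO(e^{-bt}|s^2-(b+\gamma)^2|^{-1})$, and summation gives $\psi=\OO(e^{-bt})$. The equation then gives $\psi_{\theta\theta}=\OO(e^{-bt}\Omega)$. Integrating twice, we get $\psi_\theta=\OO(e^{-bt})$ and $\psi=\OO(e^{-bt}\theta)$.

Next let $F=-V_*\psi=\OO(e^{-bt}\ell\varrho^{-2})$, and put
\[
\chi=z_1\Big(c_1+\int_0^\theta z_2F\Big)+z_2\Big(c_2+\int_\theta^Lz_1F\Big),\qquad c_1=-4\ell\psi_\theta(t,0).
\]
Then $\chi_{\theta\theta}+V_*\chi=F$ and $\chi_\theta(t,0)=-\psi_\theta(t,0)$. The condition $\chi_\theta(t,L)=0$ determines $c_2(t)=\OO(e^{-bt}\ell^2|\ln\ell|)$. Consequently $\chi=\OO\big(e^{-bt}\ell\ln(2\varrho/\ell)\big)$, which is both $\OO(e^{-bt}\varrho)$ and $\OO(e^{-bt}\ell^{1/2})$. The function $\phi=\psi+\chi$ has the required properties, the error being $(\partial_t-\gamma)^2\chi$.
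\end{proof}

\begin{prop}\label{app}
Let $W_0=\ell g(\bar w/\ell)$. There exists $\eta>0$ such that, for every $n\ge0$, some $W_n$ satisfies the boundary conditions in \eqref{W} and
\[
W_n=W_0+\OO(e^{-\eta t}\varrho),\qquad \FF(W_n)=\OO(e^{-(n+1)\eta t}\Omega).
\]
\end{prop}

\begin{proof}
The function $W_0$ satisfies the boundary conditions, because $g'(0)=\bar w'(L)=0$. By \eqref{g}, $W_0\asymp\varrho$, $W_0=\OO(\varrho)$ and $W_0-\bar w=\OO(\ell|\ln\ell|)$. Moreover,
\begin{align*}
\FF(W_0)&=(\partial_t-\gamma)^2(W_0-\bar w)+(\bar w'^2-1)\frac\ell{W_0^2}+\bar w''\big(g'(\bar w/\ell)-1\big)+q_\infty-q\\
&=\OO\big(\ell^{1/2}\Omega+|q-q_\infty|\big).
\end{align*}
This proves the case $n=0$ for all small $\eta\le\sigma/2$. Fix such an $\eta$ with $\gamma+j\eta\notin\Sigma$ for all integers $j\ge1$.

Since $W_0-\ell g(\theta/\ell)=\int_\theta^{\bar w}g'(s/\ell)\,ds=\OO(\theta^2)$, every $W=W_0+\OO(e^{-\eta t}\varrho)$ satisfies
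\begin{equation}\label{V}
2\ell W^{-3}-V_*=\OO\big(e^{-\eta t}\ell\varrho^{-3}+\ell\varrho^{-2}\big).
\end{equation}
Given $W_n$, apply Lemma \ref{step} with $b=(n+1)\eta$ and $f=-\FF(W_n)$, and set $W_{n+1}=W_n+\phi$. By \eqref{V},
\[
\FF(W_{n+1})=\OO(e^{-bt}\ell^{1/2})+\phi\int_0^1\big(2\ell(W_n+s\phi)^{-3}-V_*\big)ds=\OO(e^{-(b+\eta)t}\Omega).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $S_T=(T,\infty)\times(0,L)$. We identify functions on $S_T$ with their even, $2L$-periodic extensions in $\theta$, which accounts for the Neumann conditions. The following lemma is proved in Appendix A.

\begin{lem}\label{lin}
There exists $\Gamma_0>0$, independent of $n$, with the following property. Let $V=2\ell W_n^{-3}$, $\Gamma>\Gamma_0$ and $\Gamma\notin\Sigma$. If $T$ is large, there is a bounded linear operator $\mathcal R$ on $e^{-\Gamma t}L^2(S_T)$ such that $(\Delta+V)\mathcal Rf=f$ in distributions on $(T,\infty)\times\R$.
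\end{lem}

Fix $\Gamma\notin\Sigma$ with $\Gamma>\max\{\Gamma_0,\gamma+5\sigma\}$. Next fix $n$ so large that $e^{(\Gamma-\gamma)t}\FF(W_n)$ is square integrable at infinity, and then fix $T$ as in Lemma \ref{lin}. For $W=W_n+e^{\gamma t}\phi$, equation \eqref{W} becomes
\[
(\Delta+V)\phi=e^{-\gamma t}\big[\mathcal N(e^{\gamma t}\phi)-\FF(W_n)\big],\qquad
\mathcal N(s)=\ell\big[(W_n+s)^{-2}-W_n^{-2}+2sW_n^{-3}\big].
\]
Here $\mathcal N(0)=0$, and $|\mathcal N'(s)|\le C\ell^{-3}|s|$ for $|s|\le c\ell$. Let $f$ lie in the unit ball of $e^{-\Gamma t}L^2(S_T)$. Since $V\le C\ell^{-2}$, interior $H^2$ estimates give
\[
|e^{\gamma t}\mathcal Rf|\le C\ell^{-2}e^{(\gamma-\Gamma)t}=o(\ell^3)\quad\text{for }t\ge T+1 .
\]
Hence, for $T'$ large, the map
\[
f\mapsto\mathbf 1_{\{t>T'\}}\,e^{-\gamma t}\big[\mathcal N(e^{\gamma t}\mathcal Rf)-\FF(W_n)\big]
\]
has Lipschitz constant at most $\frac12$ on this ball, and its value at $0$ has norm at most $\frac12$. Its fixed point yields a solution $W=W_n+o(\ell^3)$ of \eqref{W} for $t>T'$. This solution is positive, it is smooth by elliptic regularity, and $W=\bar w+O(e^{-\eta t})$. After reflection and rotation we obtain part (1), and part (2) for $w_*$.

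Finally, let $w\in\fS$ be positive. By expansion in eigenfunctions, the operator
\[
\mathcal L=\partial_t^2-2\kappa\partial_t+\partial_\theta^2+\kappa^2+2\lambda_\infty w^{-3}
\]
is an isomorphism from $e^{-\eta t}H^2(\R\times S^1)$ onto $e^{-\eta t}L^2(\R\times S^1)$ for all small $\eta>0$. For $v=w+\phi$, equation \eqref{v} reads
\[
\mathcal L\phi=\lambda_\infty\big[(w+\phi)^{-2}-w^{-2}+2w^{-3}\phi\big]+(\tl-\lambda_\infty)(w+\phi)^{-2}+\tP-P_\infty .
\]
The first term on the right is quadratic in $\phi$, and the others decay exponentially. For small $\eta$, the same truncation and contraction give a solution with $\phi=O(e^{-\eta t})$. Theorem \ref{T2} is proved. \qed

\appendix
\section{Proof of Lemma \ref{lin}}

Let $\|\cdot\|$ be the $L^2$ norm with weight $e^{-2\Gamma t}$, for functions of $(t,\theta)$ or of $t$ alone. By duality and the Riesz representation theorem, it suffices to prove
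\begin{equation}\label{apri}
\|\phi\|\le C\|f\|,\qquad f=(\Delta+V)\phi,
\end{equation}
for smooth $\phi$ which are even and $2L$-periodic in $\theta$ and compactly supported in $t>T$. Let $\langle\cdot,\cdot\rangle$ be the product of $L^2(0,L)$, and set
\[
\mathcal Q(\phi)=\int_0^L(\phi_\theta^2-V\phi^2)\,d\theta,\qquad
|\phi|_*^2=\int_0^L(\phi_\theta^2+\varrho^{-2}\phi^2)\,d\theta,\qquad \|\phi\|_*=\big\||\phi|_*\big\| .
\]
The constants below do not depend on $T$, provided that $T$ is large.

\medskip
\textbf{Step 1:} We study $-\partial_\theta^2-V$ with Neumann conditions, for a fixed large $t$. Suppose that $\varphi\in H^1(0,L)$ and $\varphi(\ell)=0$. Since $V_*\le\frac1{4\ell^2}$, we have $\int_0^\ell V_*\varphi^2\le\frac18\int_0^\ell\varphi'^2$. On $[\ell,L]$, let $z=z_1-\delta$ with $\delta=\frac12g'(1)$. Then $z>0$, $z'>0$ and $-z''\ge V_*z/(1-\delta)$. Integrating the inequality $\varphi'^2\ge(\varphi^2/z)'z'$ gives $\int_\ell^LV_*\varphi^2\le(1-\delta)\int_\ell^L\varphi'^2$. By \eqref{V}, $V-V_*=o(\varrho^{-2})$. Hardy's inequality now yields
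\begin{equation}\label{coer}
\mathcal Q(\varphi)\ge c|\varphi|_*^2\quad\text{if }\varphi(\ell)=0 .
\end{equation}
In particular, the second eigenvalue is positive.

The test function $(1-\theta/(M\ell))_+$, with a large fixed $M$, and the bound $V\le C\ell^{-2}$ show that the first eigenvalue is $-\omega^2$ with $\omega\asymp\ell^{-1}$. Let $Z>0$ be its normalized eigenfunction. The spectral gap is at least $\omega^2$, and $|V_t|+|V_{tt}|\le C\omega^2$. Using the eigenvalue equation and its first two derivatives in $t$, we obtain
\[
|Z|_*\le C\omega,\qquad\|Z_t\|_{L^2(0,L)}+\|Z_{tt}\|_{L^2(0,L)}\le C,\qquad|\omega'|=\frac{|\langle V_tZ,Z\rangle|}{2\omega}\le\Gamma_0\omega .
\]
The constant $\Gamma_0$ can be chosen independently of $n$, because $V-V_*$ and $\partial_t(V-V_*)$ are $o(\ell^{-2})$.

If $\psi\perp Z$, let $s=\psi(\ell)/Z(\ell)$. Then \eqref{coer} gives
\begin{equation}\label{perp}
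\mathcal Q(\psi)=\mathcal Q(\psi-sZ)+s^2\omega^2\ge c|\psi|_*^2 .
\end{equation}

\textbf{Step 2:} We claim that
\begin{equation}\label{star}
\|\phi\|_*\le C(\|f\|+\|\phi\|).
\end{equation}
Write $\phi=y(t)Z+\psi$ with $\psi\perp Z$. Then
\[
y''+\omega^2y=F:=\langle f,Z\rangle+2\langle\phi_t,Z_t\rangle+\langle\phi,Z_{tt}\rangle .
\]
Since $Z_t\perp Z$, we have $\|F\|\le C(\|f\|+\|\psi_t\|+\|\phi\|)$. The function $J=y'^2+\omega^2y^2$ satisfies $J'\le2|y'F|+2\Gamma_0J$. We multiply by $e^{-2\Gamma t}$ and integrate. As $\Gamma>\Gamma_0$, this gives
\[
\|y'\|+\|\omega y\|\le C(\|f\|+\|\psi_t\|+\|\phi\|).
\]
Next, $\langle f,\psi\rangle=\langle\psi_{tt}+2y'Z_t+yZ_{tt},\psi\rangle-\mathcal Q(\psi)$. Integrating with the same weight and using \eqref{perp}, we get
\[
\|\psi_t\|^2+\|\psi\|_*^2\le C\|\phi\|\big(\|\phi\|+\|f\|+\|y'\|\big).
\]
The last two estimates and Young's inequality bound $\|\psi_t\|$, $\|\psi\|_*$ and $\|\omega y\|$ by $C(\|f\|+\|\phi\|)$. Since $|Z|_*\le C\omega$, the claim follows.

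\medskip
\textbf{Step 3:} We remove $\|\phi\|$ from the right side of \eqref{star}. For $s\in\Sigma$, let $\phi_s=\langle\phi,\sin s\theta\rangle$ and $f_s=\langle f,\sin s\theta\rangle$. Integration by parts gives
\[
\phi_s''-s^2\phi_s=f_s-s\phi(t,0)-\langle V\phi,\sin s\theta\rangle .
\]
The trace inequality on $(0,\ell)$ gives $|\phi(t,0)|\le C\ell^{1/2}|\phi|_*$. Also
\[
|\langle V\phi,\sin s\theta\rangle|\le Cs\int_0^L\ell\varrho^{-2}|\phi|\,d\theta\le Cs\ell^{1/2}|\phi|_* .
\]
The Fourier transform in $t$ therefore yields
\[
\|\phi_s\|\le\frac{\|f_s\|+Cs\,\ell(T)^{1/2}\|\phi\|_*}{|s^2-\Gamma^2|}.
\]
Summing the squares over $s\in\Sigma$, we obtain $\|\phi\|\le C\|f\|+C\ell(T)^{1/2}\|\phi\|_*$. For large $T$, this and \eqref{star} imply \eqref{apri}. \qed

\end{document}
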